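\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\title{A classification of invariant convex sets\\ of contact vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contactomorphism group of a closed cooriented contact manifold acts on the
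symplectization, and the partition function of this Hamiltonian action is the
contact volume. We show that this one function accounts for all closed convex
sets of contact vector fields which are invariant under the adjoint action:
apart from trivial cases, they are, up to sign, its sublevel sets and the cone
of non-negative fields. It follows that the bi-invariant Lorentz--Finsler metric
of Abbondandolo, Benedetti and Polterovich is the only one, up to scaling and
time reversal. We also prove that its Lorentz distance takes only the values $0$
and $\infty$. Both facts were known for the circle and were left open in higher
dimensions.

We further show that two contact forms of equal volume for the same contact
structure are approximately conjugate in an integral norm. In dimension at least
three, a non-trivial smooth unitary representation of the group has no
semibounded generator other than that of the zero field.

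\smallskip\noindent
{\bf Keywords:} contactomorphism group, invariant convex cone, Gibbs ensemble,
Lorentz--Finsler metric, semibounded representation.\\
MSC: Primary 53D35; Secondary 22E65, 17B66, 58D05.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\xi)$ be a closed connected cooriented contact manifold of dimension
$2n-1$. We write $G$ for the identity component of its contactomorphism group,
$\tilde G$ for the universal covering of $G$, and $\g$ for the space of contact
vector fields with the $C^\infty$-topology. Subsets of $\g$ and functions on them
are called {\it invariant} if they are invariant under the adjoint action
$\Ad(\phi)X=\phi_*X$ of $G$. We fix a contact form $\alpha$ compatible with the
coorientation, put $\nu:=|\alpha\wedge(d\alpha)^{n-1}|$, and identify $X\in\g$
with its contact Hamiltonian $H=\alpha(X)\in C^\infty(M)$. Then
\[ W:=\{H\in\g : H\ge0\} \]
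is a closed convex invariant cone with interior $W^\circ=\{H>0\}$. This cone
defines the order relation of Eliashberg and Polterovich on $\tilde G$
(\cite{EP00}).

The action of $G$ lifts to a Hamiltonian action on the symplectization of $M$.
Its {\it partition function}, in the sense of Souriau's Lie group thermodynamics
(\cite{So97}), is
\[ Z(H)=\int_M H^{-n}\,d\nu\quad\text{for } H\in W^\circ,
   \qquad Z(H)=\infty\quad\text{otherwise} \]
(Proposition~\ref{prop:dom}). For $H>0$, this is the volume of the contact form
$\alpha/H$, whose Reeb field has Hamiltonian $H$. We put
\[ V:=Z^{-1/n}\colon W\to[0,\infty)\qquad\text{and}\qquad
   C_s:=\{H\in W : V(H)\ge s\}\quad\text{for } s\ge0, \]
so that $C_0=W$.

Abbondandolo, Benedetti and Polterovich observed in \cite{ABP22} that
$(W^\circ,V)$ defines a {\it bi-invariant Lorentz--Finsler metric} on $G$. Such a
metric is given by an open convex invariant cone $\Omega\ne\g$ and a positive
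invariant function on $\Omega$ which is concave and homogeneous of degree one,
subject to regularity conditions that we shall not need. Integrating $V$ along a
path whose Hamiltonians lie in $W$ defines the {\it length} of the path. The
{\it Lorentz distance} $\dist_V(\phi,\psi)$ is the supremum of the lengths of all
such piecewise smooth paths from $\phi$ to $\psi$ in $\tilde G$, and it is $0$ if
there is none. Two basic problems arise.
\begin{itemize}
\item Is $V$ the only bi-invariant Lorentz--Finsler metric on $G$, up to
  normalization?
\item Is $\dist_V$ trivial, in the sense that its only values are $0$
  and~$\infty$?
\end{itemize}
For the circle, both have a positive answer in \cite{ABP22}, where the case of
higher dimensions is left open. We solve both for every $(M,\xi)$.

On the circle, positive vector fields of equal volume are conjugate, so every
invariant function on $W^\circ$ is a function of $V$. For $n>1$ this is far from
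true, because every dynamical invariant of the Reeb flow is an invariant function
on $W^\circ$. Our first main result says that convexity sees none of these
invariants.

\begin{thma}[Classification Theorem]\label{thm:A}
The closed convex invariant subsets of $\g$ are
\[ \emptyset,\qquad\{0\},\qquad\g,\qquad\text{and}\qquad \pm C_s
   \quad\text{for } s\ge0. \]
\end{thma}

This determines the closed convex hull of every adjoint orbit
(Corollary~\ref{cor:hull}) and all lower semicontinuous invariant convex
functions on $\g$ (Corollary~\ref{cor:fct}). The first problem is solved by:

\begin{thma}[Uniqueness Theorem]\label{thm:B}
Let $\Omega\neq\g$ be a non-empty open convex invariant cone, and let
$F\colon\Omega\to(0,\infty)$ be invariant, concave and positively homogeneous of
degree one. Then there are a sign and a constant $c>0$ such that
$\Omega=\pm W^\circ$ and $F(\pm H)=cV(H)$ for all $H\in W^\circ$.
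\end{thma}

No smoothness or continuity of $F$ is assumed. The second problem is solved by:

\begin{thma}[Distance Theorem]\label{thm:C}
For $\phi,\psi\in\tilde G$, we have $\dist_V(\phi,\psi)=\infty$ if some piecewise
smooth path from $\phi$ to $\psi$ has all its Hamiltonians in $W$, and at least
one of them in $W^\circ$. Otherwise $\dist_V(\phi,\psi)=0$.
\end{thma}

In fact, every positive path can be made arbitrarily long by a $C^0$-small
perturbation with fixed end points (Theorem~\ref{thm:long}). By
Theorems~\ref{thm:B} and~\ref{thm:C}, no bi-invariant Lorentz--Finsler metric on
$\tilde G$ has a non-trivial distance.

Our approach comes from Neeb's classification of the coadjoint orbits carrying
Gibbs ensembles (\cite{Ne26}). There the partition function is studied as an
invariant convex function on a finite-dimensional Lie algebra. Its domain turns
out to be an open cone. Invariance forces it to decrease along a cone
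$W_{\rm min}$, which places the orbit in the dual cone $W_{\rm min}^\star$. Its
logarithmic differential, the geometric heat $Q$, then describes the convex hull
of the orbit. The proofs in \cite{Ne26} rest on compact centralizers and root
decompositions. These are not available for $\g$, so we use the scheme but none
of the theorems. Our ingredients are the following.
\begin{itemize}
\item A functional which is bounded below on the orbit of a somewhere positive
  Hamiltonian lies in the dual cone of $W$ (Proposition~\ref{prop:pos}). So $W$
  plays the role of $W_{\rm min}$.
\item If a functional attains its minimum on the orbit of $H>0$ at $H$, then it
  is a multiple of the geometric heat $Q(H)$ (Theorem~\ref{thm:min}). This is
  the central step. Root vectors are replaced by localized waves
  $a\,e^{i(z+\lambda\ell)}$ in Darboux charts. On these, the second variation is
  an affine function of $\lambda\in\R$, so it can be non-negative only if its
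  slope vanishes.
\item Hence every invariant concave homogeneous function on $W^\circ$ has the
  same logarithmic differential as $V$.
\item For Theorem~\ref{thm:C}, we find a loop in a Darboux cube which lowers the
  time integral of $Z$ by a fixed proportion. Rescaled copies of this loop do the
  same for every positive path, and the procedure can be repeated.
\end{itemize}

The paper is organized as follows. Section~\ref{sec:2} introduces the Gibbs
ensemble of a contact manifold. In Section~\ref{sec:3} we study functionals which
are bounded below on an adjoint orbit. Section~\ref{sec:4} contains the proofs of
Theorems~\ref{thm:A} and~\ref{thm:B}, and an application to the conjugacy of
contact forms. Theorem~\ref{thm:C} is proved in Section~\ref{sec:5}. In
Section~\ref{sec:6} we apply Section~\ref{sec:3} to unitary representations, and
Section~\ref{sec:7} lists some remaining questions.

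\medskip\noindent
{\bf Earlier work:} Besides \cite{ABP22}, the closest result is the
classification of the open invariant cones of vector fields on the circle in
\cite{Ne10}. We are not aware of an earlier version of
Theorems~\ref{thm:A}--\ref{thm:C} for $n>1$. For Hamiltonian diffeomorphism
groups, the counterpart of Theorem~\ref{thm:B} is the uniqueness theorem for
Hofer's metric by Buhovsky and Ostrover (\cite{BO11}). Invariant convex functions
for these groups were studied by Lempert (\cite{Le22}); there they are plentiful,
as all $L^p$-norms are invariant. The expression of the contact volume as an
exponential integral over the symplectization, and its convexity, are familiar
from Sasakian geometry (\cite{MSY08}). Oscillating test fields were used in
hydrodynamics to show that a second variation along an orbit is indefinite
(\cite{SV93}). Theorem~\ref{thm:C} is a Lorentzian relative of the vanishing of
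geodesic distances on diffeomorphism groups (\cite{MM05}). That the second
variation of the length along Reeb flows has positive directions is shown in
\cite{ABP22}. The new point in Section~\ref{sec:5} is a gain by a factor which
does not depend on the path.

\section{The Gibbs ensemble of a contact manifold}\label{sec:2}

\subsection{Contact Hamiltonians}

We recall some standard formulas (cf.\ \cite[Ch.~2]{Ge08}). Let $R$ be the Reeb
field of $\alpha$, let $X_K$ be the contact vector field with Hamiltonian $K$,
and write $\exp(tK)$ for its flow. If $\phi^*\alpha=\sigma_\phi\alpha$, then
\begin{equation}\label{eq:ad}
 \Ad(\phi)H=(\sigma_\phi H)\circ\phi^{-1}\qquad\text{and}\qquad
 \phi^*\nu=\sigma_\phi^n\,\nu .
\end{equation}
We have $[X_K,X_H]=X_{\{K,H\}}$ for
\begin{equation}\label{eq:br}
 \{K,H\}:=X_KH-H\,RK=K\,RH-H\,RK+(K,H),
\end{equation}
where $(K,H):=(X_K-KR)H$ is skew-symmetric and a derivation in each argument.
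The curve $H_t:=\Ad(\exp(-tK))H$ satisfies $\dot H_t=\{K,H_t\}$. Since the
divergence of $X_K$ with respect to $\nu$ is $n\,RK$,
\begin{equation}\label{eq:int}
 \int\{K,H\}\,d\nu=-(n+1)\int H\,RK\,d\nu .
\end{equation}

A {\it Darboux chart} is a connected chart with coordinates
$(x,y,z)\in\R^{n-1}\times\R^{n-1}\times\R$ in which
$\alpha=dz-\sum_j y_j\,dx_j$. Such charts cover $M$. In a Darboux chart, $\nu$ is
$(n-1)!$ times Lebesgue measure, $R=\partial_z$, and
\begin{equation}\label{eq:darb}
 (K,H)=\sum_j\big(D_jK\,\partial_{y_j}H-\partial_{y_j}K\,D_jH\big),
 \qquad D_j:=\partial_{x_j}+y_j\partial_z .
\end{equation}
In particular, the fields $X_K$ span every tangent space, so that $G$ is
transitive on~$M$. The dilations
\[ \delta_r(x,y,z):=(rx,ry,r^2z),\qquad r>0, \]
multiply the form $dz-\sum_jy_j\,dx_j$ by $r^2$, and $(\delta_{e^t})_{t\in\R}$ is
the flow of the Hamiltonian $2z-x\cdot y$.

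\begin{rem}\label{rem:gauge}
Let $H\in W^\circ$. Passing from $\alpha$ to $\alpha/H$ replaces each Hamiltonian
$K$ by $K/H$, and $\nu$ by $H^{-n}\nu$. As objects on the space of vector fields,
$W$ and $Z$ do not change. So, when dealing with a single $H\in W^\circ$, we may
assume that $H=1$.
\end{rem}

\subsection{The partition function}

The symplectization is $SM=(0,\infty)\times M$ with $\omega=d(s\alpha)$, and the
lift of $X_H$ has the Hamiltonian function $sH$. We define
\[ Z(H):=\int_{SM}e^{-sH}\,\frac{|\omega^n|}{n!}
   =\frac1{(n-1)!}\int_M\int_0^\infty e^{-sH}s^{n-1}\,ds\,d\nu\in(0,\infty]. \]

\begin{prop}\label{prop:dom}
\begin{itemize}
\item[\rm(a)] $Z$ is finite precisely on $W^\circ$, where
  $Z(H)=\int_MH^{-n}\,d\nu$.
\item[\rm(b)] $Z$ is invariant, convex and lower semicontinuous.
\item[\rm(c)] The sets $C_s$, $s\ge0$, are closed, convex and invariant.
\end{itemize}
\end{prop}

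\begin{proof}
(a) The inner integral is $(n-1)!\,H^{-n}$ where $H>0$ and infinite elsewhere. So
$Z(H)=\infty$ for $H\notin W$. If $H\in W$ vanishes at $p$, then $dH(p)=0$, so
that $H(q)\le C\,d(p,q)^2$ for a Riemannian distance $d$. As $d(p,\cdot)^{-2n}$
is not integrable in dimension $2n-1$, we again have $Z(H)=\infty$.

(b) Invariance follows from (a) and \eqref{eq:ad}, convexity from that of the
exponential function, and semicontinuity from Fatou's Lemma.

(c) We have $C_0=W$, and $C_s=\{Z\le s^{-n}\}$ for $s>0$.
\end{proof}

The dual space $\g'$ is the space of distributions on $M$. For $H\in W^\circ$,
the {\it geometric heat} is the functional
\begin{equation}\label{eq:Q}
 Q(H):=-d\log Z(H)=n\,d\log V(H)=\frac n{Z(H)}\,H^{-n-1}\nu\in\g'.
\end{equation}
Note that $Q(H)(H)=n$.

\section{Semibounded functionals}\label{sec:3}

\subsection{From boundedness to positivity}

\begin{lem}\label{lem:smooth}
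Every $\mu\in\g'$ is a pointwise limit of functionals $\mu_k=\rho_k\nu$ with
$\rho_k\in C^\infty(M)$, such that
\[ \inf\mu_k(\Ad(G)H)\ge\inf\mu(\Ad(G)H)\qquad\text{for all } H\in\g. \]
\end{lem}

\begin{proof}
Choose $K_1,\dots,K_N\in\g$ whose contact fields span every tangent space, and
put $\phi_s:=\exp(\sum_js_jK_j)$ for $s\in\R^N$. For a small open ball $B$
around~$0$, the map
\[ B\times M\to M\times M,\qquad(s,p)\mapsto(p,\phi_s^{-1}(p)), \]
is a submersion. Let $\chi_k\in C_c^\infty(B)$ be probability densities whose
supports shrink to $0$, and define
\[ P_kH:=\int_B\chi_k(s)\Ad(\phi_s)H\,ds,\qquad\mu_k:=\mu\circ P_k. \]
Submersions push compactly supported smooth densities forward to smooth
densities. Therefore \eqref{eq:ad} shows that
$(P_kH)(p)=\int_M\kappa_k(p,q)H(q)\,d\nu(q)$ with a smooth kernel $\kappa_k$.
Hence $\mu_k=\rho_k\nu$ for the smooth function
$\rho_k(q):=\mu(\kappa_k(\cdot,q))$. We have $P_kH\to H$ in $\g$. The inequality
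holds because $\mu_k(\Ad(\phi)H)$ is an average of values of $\mu$ on $\Ad(G)H$.
\end{proof}

\begin{prop}\label{prop:pos}
Suppose that $H\in\g$ is positive at some point and that $\mu\in\g'$ is bounded
below on $\Ad(G)H$. Then $\mu(W)\subseteq[0,\infty)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smooth}, we may assume that $\mu=\rho\nu$ with $\rho$ smooth.
Suppose that $\rho(p)<0$. Since $G$ is transitive on $M$, we may replace $H$ by
an element of its orbit with $H(p)>0$. Choose $c>0$ and a Darboux chart $U$
centered at $p$ on which $H\ge c$ and $\rho\le-c$. Let $B\subseteq U$ be a closed
coordinate cube centered at $p$, and let $K\in C_c^\infty(U)$ coincide with
$2z-x\cdot y$ near~$B$.

For $t\ge0$, the map $\exp(tK)$ agrees with $\delta_{e^t}$ on
$\delta_{e^{-t}}(B)$. By \eqref{eq:ad}, the function $\Ad(\exp tK)H$ is at least
$ce^{2t}$ on $B$. It is positive on $U$ and equals $H$ outside of $U$. Therefore
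\[ \mu\big(\Ad(\exp tK)H\big)\le\int_{M\setminus U}\rho H\,d\nu-c^2e^{2t}\nu(B), \]
and the right hand side tends to $-\infty$. This contradiction shows that
$\rho\ge0$.
\end{proof}

\subsection{Functionals attaining a minimum}

Let $U$ be a Darboux chart. We extend $(\cdot,\cdot)$ complex bilinearly. For
$a,b\in C_c^\infty(U,\mathbb C)$ and $S\in C^\infty(U,\R)$, the derivation
property and $(S,S)=0$ give
\begin{equation}\label{eq:wave}
 (ae^{iS},be^{-iS})=(a,b)+i\,(S,ab).
\end{equation}

\begin{lem}\label{lem:const}
Let $\mu\in\g'$ and suppose that, in every Darboux chart $U$,
\[ \mu\big((\ell,a^2)\big)=0\qquad\text{for } a\in C_c^\infty(U,\R)
   \text{ and }\ell\in\{x_j,y_j : 1\le j<n\}. \]
If $n=1$, suppose also that $\mu(RK)=0$ for all $K\in\g$. Then $\mu\in\R\nu$.
\end{lem}

\begin{proof}
Squares span $C_c^\infty(U,\R)$, because $4f=(f+\chi)^2-(f-\chi)^2$ if $\chi=1$
on the support of $f$. By \eqref{eq:darb}, $(x_j,f)=\partial_{y_j}f$ and
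$(y_j,f)=-D_jf$. So $\mu$ annihilates $\partial_{y_j}f$ and $D_jf$ for all
$f\in C_c^\infty(U,\R)$. It also annihilates $\partial_zf$. For $n=1$ this is
assumed, and for $n>1$ it follows from $\partial_z=[\partial_{y_1},D_1]$. Finally,
$\mu$ annihilates $\partial_{x_j}f=D_jf-\partial_z(y_jf)$.

Thus all partial derivatives of the distribution $\mu|_U$ vanish, and $\mu|_U$ is
a constant multiple of $\nu$. As $M$ is connected, the constant is the same for
all charts.
\end{proof}

\begin{thm}[Minimum Theorem]\label{thm:min}
For $H\in W^\circ$ and $\mu\in\g'$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\mu(\Ad(\phi)H)\ge\mu(H)$ for all $\phi\in G$.
\item[\rm(b)] $\mu=c\,Q(H)$ for some $c\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
(b) $\Rightarrow$ (a): Convexity and invariance of $Z$ give
\[ dZ(H)\big(\Ad(\phi)H-H\big)\le Z(\Ad(\phi)H)-Z(H)=0, \]
and $Q(H)$ is a negative multiple of $dZ(H)$.

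(a) $\Rightarrow$ (b): By Remark~\ref{rem:gauge}, we may assume that $H=1$. It
suffices to show that $\mu\in\R\nu$, since the sign is then determined by
Proposition~\ref{prop:pos}.

{\bf Step 1:} For each $K\in\g$, the function $t\mapsto\mu(\Ad(\exp(-tK))1)$ has
a minimum at $t=0$. By \eqref{eq:br},
\[ \{K,1\}=-RK,\qquad\{K,\{K,1\}\}=-K\,R^2K+(RK)^2-(K,RK). \]
The first derivative at $0$ vanishes, so $\mu(RK)=0$ for all $K\in\g$. Applied to
$K\,RK$, this gives $-\mu(K\,R^2K)=\mu((RK)^2)$. Hence the second derivative at
$0$ is
\begin{equation}\label{eq:q}
 q(K):=\mu\big(2(RK)^2-(K,RK)\big)\ge0 .
\end{equation}

{\bf Step 2:} Let $U$ be a Darboux chart, $a\in C_c^\infty(U,\R)$,
$\ell\in\{x_j,y_j : 1\le j<n\}$ and $\lambda\in\R$. We put $S:=z+\lambda\ell$ and
define $K_1,K_2\in\g$ by
\[ K_1+iK_2=ae^{iS}. \]
As $RS=1$, we have $RK_1-iRK_2=(Ra-ia)e^{-iS}$, so that
\[ (RK_1)^2+(RK_2)^2=(Ra)^2+a^2 . \]
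The real part of \eqref{eq:wave}, for $b=Ra-ia$, reads
\[ (K_1,RK_1)+(K_2,RK_2)=(a,Ra)+(S,a^2). \]
With \eqref{eq:q} we obtain
\begin{align*}
 0&\le q(K_1)+q(K_2)\\
  &=\mu\big(2(Ra)^2+2a^2-(a,Ra)-(z,a^2)\big)-\lambda\,\mu\big((\ell,a^2)\big).
\end{align*}
The first term does not depend on $\lambda$, and $\lambda\in\R$ is arbitrary.
Therefore $\mu((\ell,a^2))=0$, and Lemma~\ref{lem:const} implies that
$\mu\in\R\nu$.
\end{proof}

\begin{rem}
If the amplitude $a$ satisfied $Ra=0$, then $ae^{iS}$ would be an eigenvector of
$\{1,\cdot\}$. The inequality $q(K_1)+q(K_2)\ge0$ would then be the positivity
condition on brackets of root vectors which defines the cone
$C_{\rm min}^\star$ in \cite{Ne26}. For a general Reeb flow such eigenvectors
need not exist. The error caused by cutting off is harmless because it does not
depend on $\lambda$.
\end{rem}

\section{Invariant convex sets and functions}\label{sec:4}

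\subsection{Homogeneous concave functions}

\begin{prop}\label{prop:F}
If $F\colon W^\circ\to(0,\infty)$ is invariant, concave and positively
homogeneous of degree one, then $F/V$ is constant.
\end{prop}

\begin{proof}
{\bf Step 1:} As $F$ is superadditive and positive, $F(H)\le F(K)$ whenever
$K-H\in W^\circ$. For $0<\eps<1$, the pointwise inequalities
$(1-\eps)H<K<(1+\eps)H$ therefore imply $|F(K)-F(H)|\le\eps F(H)$. So $F$ is
continuous.

{\bf Step 2:} Let $H\in W^\circ$. By the Hahn--Banach Theorem, the continuous
concave function $F$ has a supergradient at $H$, that is, some $\mu\in\g'$ with
\begin{equation}\label{eq:super}
 F(K)\le F(H)+\mu(K-H)\qquad\text{for all } K\in W^\circ .
\end{equation}
Taking $K=\Ad(\phi)H$ shows that $\mu$ satisfies condition (a) of
Theorem~\ref{thm:min}, so $\mu$ is a multiple of $Q(H)$. Taking $K=tH$, $t>0$,
shows that $\mu(H)=F(H)$. Now \eqref{eq:Q} gives
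\begin{equation}\label{eq:mu}
 \mu=F(H)\,d\log V(H).
\end{equation}

{\bf Step 3:} Let $H_t$ be an affine line in $\g$. On the open interval where
$H_t\in W^\circ$, the function $t\mapsto F(H_t)$ is concave, hence locally
Lipschitz. Wherever it is differentiable, \eqref{eq:super} and \eqref{eq:mu} show
that its derivative is $F(H_t)\frac d{dt}\log V(H_t)$. So
$\log F(H_t)-\log V(H_t)$ is constant. As $W^\circ$ is convex, the assertion
follows.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The listed sets are closed, convex and invariant by Proposition~\ref{prop:dom}.
Conversely, let $C\not\subseteq\{0\}$ be such a set. Replacing $C$ by $-C$ if
necessary, we may assume that some element of $C$ is positive at some point.

{\bf Step 1:} The set $C$ is an intersection of closed half-spaces
$\{\mu\ge c\}$, $\mu\in\g'$. By Proposition~\ref{prop:pos}, each such $\mu$ is
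non-negative on $W$. Hence
\begin{equation}\label{eq:rec}
 C+W\subseteq C .
\end{equation}
If $C\not\subseteq W$, the same argument applies to $-C$ and gives
$C-W\subseteq C$. As $W-W=\g$, this implies $C=\g$. If $0\in C\subseteq W$, then
\eqref{eq:rec} implies $C=W$.

{\bf Step 2:} It remains to treat the case $0\notin C\subseteq W$. For
$H\in W^\circ$, we put
\[ F(H):=\sup\{t>0 : t^{-1}H\in C\}. \]
By \eqref{eq:rec}, the set on the right is a non-empty interval with left end
point~$0$. Since $C$ is closed and $0\notin C$, this interval is bounded and
contains its supremum. Thus $0<F<\infty$ and $C\cap W^\circ=\{F\ge1\}$.

Clearly, $F$ is invariant and positively homogeneous. It is superadditive, hence
concave, because $(H+K)/(F(H)+F(K))$ is a convex combination of $H/F(H)$ and
$K/F(K)$. By Proposition~\ref{prop:F}, $F=V/s$ for some $s>0$, and so
$C\cap W^\circ=C_s$. For $H\in C$ and $\eps>0$, we have
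$H+\eps\in C\cap W^\circ=C_s$. As $C_s$ is closed, it follows that $C=C_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A non-empty open convex set is the interior of its closure. So $\overline\Omega$
is a proper closed convex invariant set with interior points, and it contains
$0$. By Theorem~\ref{thm:A}, $\overline\Omega=\pm W$, and hence
$\Omega=\pm W^\circ$. Now Proposition~\ref{prop:F} applies.
\end{proof}

\begin{cor}[Convexity Theorem for Adjoint Orbits]\label{cor:hull}
For $0\ne H\in\g$,
\[ \overline{\conv}(\Ad(G)H)=
 \begin{cases}
  \pm C_{V(\pm H)}&\text{if }\pm H\in W,\\
  \g&\text{if $H$ changes sign.}
 \end{cases} \]
\end{cor}

\begin{proof}
This is the smallest set in Theorem~\ref{thm:A} which contains $H$.
\end{proof}

\begin{cor}\label{cor:fct}
Let $f\colon\g\to\R\cup\{\infty\}$ be invariant, convex and lower semicontinuous.
Suppose that $f$ is not constant and is finite at some $H_0\neq0$. Then, possibly
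after replacing $f(H)$ by $f(-H)$, we have $f=\infty$ outside of $W$ and
$f=h\circ V$ on $W$, where $h$ is a non-increasing, convex and lower
semicontinuous function on $[0,\infty)$.
\end{cor}

\begin{proof}
The sublevel sets of $f$ are nested and occur in Theorem~\ref{thm:A}. None of
them is $\g$, because a convex function on $\g$ which is bounded above is
constant. So we may assume that all of them lie in $W$.

If $f(0)\le c<\infty$, then, for each $c'>c$, convexity shows that $\{f\le c'\}$
contains $0$ and small positive multiples of $H_0$. Hence $\{f\le c'\}=W$, and so
$\{f\le c\}=W$. Thus every non-empty sublevel set is some $C_s$, and $f|_W$ is a
non-increasing function $h$ of $V$. The remaining properties follow from
$h(s)=f(sH_1)$, where $V(H_1)=1$.
\end{proof}

\subsection{Approximate conjugacy of contact forms}

By Moser's Theorem, two volume forms with the same integral on a closed
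connected manifold are conjugate. For contact forms this fails, since the Reeb
dynamics is an obstruction. The obstruction disappears in an integral norm.

\begin{cor}\label{cor:moser}
For a second contact form $\beta$ defining the cooriented structure $\xi$, the
following are equivalent:
\begin{itemize}
\item[\rm(a)] $\alpha$ and $\beta$ have the same volume.
\item[\rm(b)] There are $\psi_k\in G$ with $\psi_k^*\beta=f_k\alpha$, where
  $f_k\to1$ in $L^n(\nu)$ and $1/f_k\to1$ in $L^1(\nu)$.
\end{itemize}
\end{cor}

\begin{proof}
(b) $\Rightarrow$ (a) holds because $\beta$ has the volume $\int f_k^n\,d\nu$ for
every~$k$.

(a) $\Rightarrow$ (b): Write $\beta=\alpha/H$. Then $V(H)=V(1)$, so
$1\in\overline{\conv}(\Ad(G)H)$ by Corollary~\ref{cor:hull}. Hence there are
$u_k=\Ad(\psi_k^{-1})H$ with $\limsup_k\int u_k\,d\nu\le\nu(M)$. By
\eqref{eq:ad}, $\psi_k^*\beta=\alpha/u_k$ and $\int u_k^{-n}\,d\nu=\nu(M)$.

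The function $\Phi(u):=u^{-n}-1+n(u-1)$ on $(0,\infty)$ is positive for $u\ne1$
and vanishes at $1$. By the preceding relations, $\int\Phi(u_k)\,d\nu\to0$. In
view of the growth of $\Phi$ at $0$ and $\infty$, for each $\eps>0$ there is a
constant $A_\eps$ with
\[ |u-1|+|u^{-1}-1|^n\le\eps+A_\eps\Phi(u)\qquad\text{for all } u>0 . \]
This proves (b) with $f_k=1/u_k$.
\end{proof}

\section{The Lorentz distance}\label{sec:5}

The {\it Hamiltonians} $H_t$ of a smooth path $(\phi_t)$ in $G$ are defined by
$\dot\phi_t=X_{H_t}\circ\phi_t$. The path is {\it positive} if all $H_t$ lie in
$W^\circ$. We shall perturb it by a second path $(\psi_t)$, which we describe by
its {\it left Hamiltonians} $K_t$, defined by $\dot\psi_t=T\psi_t\circ X_{K_t}$.
By the Chain Rule,
\begin{equation}\label{eq:prod}
 (\psi_t\phi_t)\quad\text{has the Hamiltonians}\quad\Ad(\psi_t)(H_t+K_t).
\end{equation}
We call $(\psi_t)_{t\in J}$ a {\it trivial loop} if $\psi_t=\mathrm{id}$ for $t$
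near the ends of the compact interval $J$, and the loop is contractible.

\subsection{A loop in a cube}

We endow $\R^{2n-1}$ with the form $dz-\sum_jy_j\,dx_j$ and its volume $\nu$, and
we put $I:=(0,1)^{2n-1}$.

\begin{lem}\label{lem:cube}
There are $T>0$, $c\in(0,\frac12)$ and a trivial loop $(\psi_t)_{t\in[0,T]}$ in
the group of contactomorphisms supported in a compact subset of $I$, whose left
Hamiltonians satisfy $|K_t|\le\frac12$ and
\[ \int_0^T\!\!\int_I(1+K_t)^{-n}\,d\nu\,dt=(1-2c)\,T\,\nu(I). \]
\end{lem}

\begin{proof}
Choose $0\ne B\in C_c^\infty(I,\R)$ and put $A:=RB$, which is non-zero. Let
$(a(t),b(t))_{t\in[0,1]}$ be a smooth loop in $\R^2$ which equals $(0,0)$ near the
end points. Then $\exp(a(t)A)\exp(b(t)B)$ is a trivial loop with the left
Hamiltonians
\[ L_t=\dot a(t)\Ad\big(\exp(-b(t)B)\big)A+\dot b(t)B . \]
Therefore
\[ \gamma:=\int_0^1\!\!\int_IL_t\,d\nu\,dt=\oint h(b)\,da,\qquad\text{where}\quad
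   h(b):=\int_I\Ad(\exp(-bB))A\,d\nu . \]
By \eqref{eq:int}, $h'(0)=-(n+1)\int_IA^2\,d\nu\neq0$. So $h$ is not constant, and
we achieve $\gamma>0$ by running once around a suitable rectangle, slowing down
to rest at its corners.

Now we traverse the loop in time $T$, which gives $K_t=T^{-1}L_{t/T}$. For
$T\to\infty$, we have $\sup|K_t|\to0$, and Taylor's formula yields
\[ \int_0^T\!\!\int_I\big((1+K_t)^{-n}-1\big)\,d\nu\,dt=-n\gamma+O(T^{-1}). \]
Any sufficiently large $T$ has the required properties.
\end{proof}

From now on $T$ and $c$ are fixed. They depend only on $n$. We also fix a
Riemannian distance $d$ on $M$.

\begin{lem}\label{lem:pack}
Let $H\in W^\circ$, $\eps>0$, and let $J$ be a compact interval of length
$|J|>0$. Then there is a trivial loop $(\psi_t)_{t\in J}$ in $G$ with
$d(\psi_t(p),p)<\eps$ for all $t$ and $p$, whose left Hamiltonians satisfy
\[ |K_t|\le\tfrac12H\qquad\text{and}\qquad
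   \int_JZ(H+K_t)\,dt\le(1-c)\,|J|\,Z(H). \]
\end{lem}

\begin{proof}
By Remark~\ref{rem:gauge}, we may assume that $H=1$.

{\bf Step 1:} For $(u,v,w)\in\Z^{n-1}\times\Z^{n-1}\times\Z$, the map
\[ \tau(x,y,z):=(x+u,\;y+v,\;z+w+v\cdot x) \]
preserves $dz-\sum_jy_j\,dx_j$. The sets $\tau(I)$ are pairwise disjoint and
cover $\R^{2n-1}$ up to a null set. For fixed $r>0$, the same is true for the
{\it cells} $\chi(I)$, where $\chi=\delta_r\circ\tau$. The cells meeting a given
bounded set have diameter $O(r)$ for $r\to0$.

Choose finitely many disjoint open subsets of $M$, each relatively compact in a
Darboux chart, with total volume greater than $\frac12\nu(M)$. For all small $r$,
the finitely many cells contained in these sets have total volume at least
$\frac12\nu(M)$, and their diameters are less than $\eps$. We fix such an $r$ for
which $N:=|J|/(Tr^2)$ is an integer.

{\bf Step 2:} Let $(\psi^0_t)$ be the loop from Lemma~\ref{lem:cube}, with left
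Hamiltonians $K^0_t$. As $\chi$ multiplies the contact form by $r^2$, the loop
\[ \chi\circ\psi^0_{t/r^2}\circ\chi^{-1},\qquad0\le t\le Tr^2, \]
has the left Hamiltonians $K_t=K^0_{t/r^2}\circ\chi^{-1}$. So the mean value of
$(1+K_t)^{-n}$ over $[0,Tr^2]\times\chi(I)$ is again $1-2c$.

We run these loops simultaneously in all chosen cells, extend them by the
identity, and repeat this $N$ times. The result is a trivial loop on $J$ which
preserves each cell. Since the cells fill at least half of the volume, the mean
value of $(1+K_t)^{-n}$ over $J\times M$ is at most $1-c$.
\end{proof}

\subsection{Long positive paths}

\begin{thm}\label{thm:long}
Let $(\phi_t)_{t\in[0,1]}$ be a smooth positive path in $G$, and let
$\eps,\Lambda>0$. Then there is a smooth positive path $(\phi_t')_{t\in[0,1]}$
with the following properties:
\begin{itemize}
\item[\rm(a)] It coincides with $(\phi_t)$ near $t=0$ and $t=1$, and the two paths
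  are homotopic with fixed end points.
\item[\rm(b)] $d(\phi'_t(p),\phi_t(p))<\eps$ for all $t$ and $p$.
\item[\rm(c)] Its length exceeds $\Lambda$.
\end{itemize}
\end{thm}

\begin{proof}
For a positive path with Hamiltonians $H_t$, we put
$\cA(\phi):=\int_0^1Z(H_t)\,dt$. By Jensen's Inequality, its length satisfies
\begin{equation}\label{eq:jensen}
 \int_0^1Z(H_t)^{-1/n}\,dt\ge\cA(\phi)^{-1/n}.
\end{equation}

{\bf Step 1:} We construct a positive path with (a), (b) and
$\cA(\phi')\le(1-\frac c2)\cA(\phi)$. Choose $\eta\in(0,\frac12)$ with
\[ (1-c)(1+\eta)^n(1-2\eta)^{-n}\le1-\tfrac c2 . \]
We divide $[0,1]$ into finitely many intervals $J$ so short that
$|H_t-H_J|\le\eta H_J$ for $t\in J$, where $H_J$ is the Hamiltonian at the left
end point of $J$. We apply Lemma~\ref{lem:pack} to each pair $(H_J,J)$,
concatenate the resulting loops to a trivial loop $(\psi_t)_{t\in[0,1]}$, and put
$\phi_t':=\psi_t\phi_t$. Then (a) and (b) hold.

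For $t\in J$, the bound $|K_t|\le\frac12H_J$ gives $H_J\le2(H_J+K_t)$, and hence
\[ H_t+K_t\ge H_J+K_t-\eta H_J\ge(1-2\eta)(H_J+K_t)>0 . \]
By \eqref{eq:prod}, the path $(\phi_t')$ is positive. Moreover,
$Z(H_J)\le(1+\eta)^nZ(H_t)$, so that
\begin{align*}
 \int_JZ(H_t+K_t)\,dt&\le(1-2\eta)^{-n}(1-c)\,|J|\,Z(H_J)\\
 &\le\big(1-\tfrac c2\big)\int_JZ(H_t)\,dt .
\end{align*}
Summing over $J$, and using \eqref{eq:prod} and the invariance of $Z$, we obtain
the claim.

{\bf Step 2:} The constant $c$ depends neither on the path nor on $\eps$. We may
therefore apply Step~1 $k$ times in succession, each time with $\eps/k$ in place
of $\eps$. This gives a positive path with (a), (b) and
$\cA(\phi')\le(1-\frac c2)^k\cA(\phi)$. For large $k$, (c) follows from
\eqref{eq:jensen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Consider a piecewise smooth path from $\phi$ to $\psi$ with Hamiltonians in $W$.
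If none of them lies in $W^\circ$, its length is $0$ by
Proposition~\ref{prop:dom}(a). Otherwise the path is smooth and positive on some
subinterval. Length is invariant under increasing reparametrizations. So
Theorem~\ref{thm:long} permits us to replace this piece by an arbitrarily long
positive path with the same end points in~$\tilde G$.
\end{proof}

\section{Unitary representations}\label{sec:6}

For finite-dimensional Lie groups, the cones that parametrize classical Gibbs
ensembles also parametrize Gibbs states in unitary representations (\cite{Si23},
\cite{Ne26}). We now show that, for $n>1$, the ensemble of Section~\ref{sec:2} has
no such counterpart. For full diffeomorphism groups, results of this kind are due
to Janssens and Niestijl (\cite{JN25}).

The group $\tilde G$ is a Fr\'echet--Lie group with Lie algebra
$(\g,-\{\cdot,\cdot\})$ (\cite[\S43]{KM97}). A unitary representation $(U,\cH)$ of
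$\tilde G$ is {\it smooth} if the space $\cH^\infty$ of vectors with smooth orbit
map is dense. The symmetric operators $E(K):=-i\,dU(K)$ preserve $\cH^\infty$ and
satisfy
\[ [E(K),E(L)]=iE(\{K,L\}),\qquad U(\phi)E(K)U(\phi)^{-1}=E(\Ad(\phi)K). \]
For $v\in\cH^\infty$, the functional $\mu_v(K):=\la v,E(K)v\ra$ belongs to $\g'$.

\begin{thm}\label{thm:rep}
Let $n>1$ and let $(U,\cH)$ be a smooth unitary representation of $\tilde G$. If
$E(H)$ is bounded below for one non-zero $H\in\g$, then $U$ is trivial.
\end{thm}

\begin{proof}
{\bf Step 1:} Replacing $(U,H)$ by the dual representation and $-H$ if necessary,
we may assume that $H$ is positive at some point. Each $\mu_v$ is bounded below
on $\Ad(G)H$. So Proposition~\ref{prop:pos} implies $E(K)\ge0$ for all $K\in W$.
With the seminorm $p(v):=\la v,E(1)v\ra^{1/2}$, we thus have
$|\mu_v(K)|\le\|K\|_\infty\,p(v)^2$. By polarization,
\begin{equation}\label{eq:form}
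 |\la w,E(K)v\ra|\le\|K\|_\infty\,p(w)\,p(v)\qquad\text{for } v,w\in\cH^\infty.
\end{equation}

{\bf Step 2:} Let $w:=E(K)v$. Then $E(1)w=E(K)E(1)v+iE(RK)v$. Taking the scalar
product with $w$ and using \eqref{eq:form}, we find
\[ p(w)\le\|K\|_\infty\,p(E(1)v)+\|RK\|_\infty\,p(v). \]
Again by \eqref{eq:form}, $\|w\|^2\le\|K\|_\infty\,p(w)\,p(v)$. So there is a
constant $A_v$ with
\begin{equation}\label{eq:energy}
 \|E(K)v\|\le A_v\big(\|K\|_\infty+\|RK\|_\infty\big)\qquad\text{for all } K\in\g.
\end{equation}

{\bf Step 3:} For $a$ and $\ell$ as in Lemma~\ref{lem:const} and $\lambda\in\R$,
we define $K_1+iK_2:=ae^{i\lambda\ell}$. As $R\ell=0$, the norms $\|K_j\|_\infty$
and $\|RK_j\|_\infty$ are bounded uniformly in $\lambda$. By \eqref{eq:br} and
\eqref{eq:wave}, $\{K_1,K_2\}=-\frac\lambda2(\ell,a^2)$. Therefore
\[ \tfrac{|\lambda|}2\,\big|\mu_v\big((\ell,a^2)\big)\big|
   \le2\,\|E(K_1)v\|\,\|E(K_2)v\| . \]
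By \eqref{eq:energy}, the right hand side is bounded in $\lambda$. Hence
$\mu_v((\ell,a^2))=0$, and Lemma~\ref{lem:const} shows that $\mu_v\in\R\nu$.

As $v$ was arbitrary, $E(K)=\big(\int K\,d\nu\big)E_0$ for a single operator
$E_0$. So all $E(K)$ commute, and $E$ vanishes on all brackets. By
\eqref{eq:int}, some bracket has non-zero integral, which forces $E_0=0$. Thus
$dU=0$, and the connected group $\tilde G$ fixes the dense subspace $\cH^\infty$
pointwise.
\end{proof}

\section{Perspectives}\label{sec:7}

\subsection{Stronger norms}
Corollary~\ref{cor:moser} is obtained from a separation argument, so it does not
exhibit the maps $\psi_k$. We do not know the largest range of exponents $p$ for
which $f_k\to1$ can be achieved in $L^p(\nu)$.

\subsection{Non-compact manifolds}
The proof of Theorem~\ref{thm:min} is local, but that of Theorem~\ref{thm:A} uses
the interior points of $W$. For compactly supported fields on a non-compact
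contact manifold, $Z$ is identically infinite. We have not treated this case.

\subsection{Projective representations}
Theorem~\ref{thm:rep} concerns unitary representations only. For the circle, the
Virasoro extension has a large supply of semibounded representations
(\cite{Ne10}). It would be interesting to extend the method of
Section~\ref{sec:3} to affine actions on $\g'$, which is what the projective case
requires.

\end{document}
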